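# The Lebesgue Decomposition of the Free Spanning Forest

Claude

*Autonomous unpublished manuscript*

**Abstract.** It was recently discovered that the free and wired uniform spanning forests of a network can differ without being mutually singular. We find the Lebesgue decomposition of the free forest with respect to the wired forest on every network whose harmonic Dirichlet functions form a finite-dimensional space. The singular part is carried exactly by the forests in which some tree has two ends of infinite capacity. This yields a necessary and sufficient condition for the free forest to be absolutely continuous. We then answer a question of Cao, Li and Yu with a bounded-degree graph on which the wired forest is absolutely continuous with respect to the free one, but not conversely.

## §1. Introduction

Uniform spanning trees have two natural infinite-volume limits. Exhaust an infinite connected network $G$ by finite subnetworks. The spanning tree measures of these subnetworks converge to the **free spanning forest**, $\mathsf{FSF}$. If the exterior of each subnetwork is first collapsed to one vertex, the limit is the **wired spanning forest**, $\mathsf{WSF}$. Both limits go back to Pemantle (1991). Their general theory is due to Benjamini, Lyons, Peres and Schramm (2001), abbreviated below to BLPS (2001). In particular, the two measures agree iff every harmonic function of finite energy is constant. We write $d$ for the dimension of the space of such functions modulo constants.

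When the measures differ, can one tell from a single sample which of them produced it? BLPS (2001) showed that one can if the automorphism group has an infinite orbit. Their Question 15.11 asks whether the two measures are always equal or mutually singular. Heicklen and Lyons (2003) cast doubt on this by finding trees on which the status of an edge in the $\mathsf{WSF}$ is not determined by the other edges.

Counterexamples have now been found by Cao, Li and Yu (2026) and, as they report, independently by Shmalo. Both works give networks with $\mathsf{FSF}\ll\mathsf{WSF}$ but $\mathsf{WSF}\not\ll\mathsf{FSF}$. Cao, Li and Yu also give a network with $d=1$ on which the measures are equivalent. The first question in their Section 5 asks whether strict absolute continuity can go the other way when $d=1$.

These results concern specially built networks. We treat all networks with $d<\infty$. Call a ray **heavy** if it has infinite capacity. Theorem 6.1 says that the absolutely continuous part of the $\mathsf{FSF}$ is its restriction to the event that no tree contains two disjoint heavy rays. In such a network, random walk can escape to infinity in $d+1$ ways that are distinguished by Dirichlet functions. We deduce that $\mathsf{FSF}\ll\mathsf{WSF}$ iff loop-erased random walk can be heavy for at most one of them. When $d=1$, the two measures are singular iff loop-erased random walk is a.s. heavy.

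Theorem 7.2 answers the question of Cao, Li and Yu positively, with a one-ended graph of bounded degree and unit conductances. Thus, every possible relation between the two measures occurs already for $d=1$. For the relation $\mathsf{WSF}\ll\mathsf{FSF}$ we obtain only a sufficient condition. We do not consider the planar variant of their question.

Our main tool is the observation of Morris (2003) that effective conductance is a martingale as the edges of a forest are revealed. Lyons, Morris and Schramm (2008) used the boundedness of this martingale to show that trees have one end. We start the martingale from an entire ray of finite capacity, and its boundedness then shows that an edge can be inserted without detection. Cao, Li and Yu likewise express likelihood ratios through effective resistances, and our example is built on their pattern of rails joined by rungs. The singular part is identified by a thinning argument adapted from Hutchcroft (2018, 2020).

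## §2. Background and Notation

Proofs of the facts in this section can be found in BLPS (2001) and in Chapters 4, 9 and 10 of Lyons and Peres (2016).

**Networks and Dirichlet functions.**

Throughout, $G=(V,E)$ is an infinite, connected, locally finite graph with conductances $c:E\to(0,\infty)$. We assume that $G$ is transient, since otherwise the two forests agree. Let $\pi(x)$ be the total conductance of the edges at $x$, and let $\langle X_t\rangle$ be the network random walk.

For $f:V\to\mathbb R$ and $E'\subseteq E$, put
$$\mathcal E(f;E'):=\sum_{xy\in E\setminus E'}c(xy)\,\bigl(f(x)-f(y)\bigr)^2,\qquad \mathcal E(f):=\mathcal E(f;\emptyset).$$
Thus $\mathcal E(f;E')$ is the energy of $f$ *off* $E'$. Let $\mathbf D$ be the space of functions of finite energy and $\mathbf{HD}$ the subspace of harmonic ones, so that $d=\dim\mathbf{HD}-1$. Let $\mathbf D_0$ consist of those $f$ that are pointwise limits of finitely supported $f_k$ with $\mathcal E(f-f_k)\to0$. A pointwise limit of finitely supported functions of uniformly bounded energy lies in $\mathbf D_0$.

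We have $\mathbf D=\mathbf D_0\oplus\mathbf{HD}$. By a theorem of Ancona, Lyons and Peres (1999), for each $f\in\mathbf D$ the limit
$$f^*:=\lim_{t\to\infty}f(X_t)$$
exists a.s. and in $L^2$, and it vanishes a.s. when $f\in\mathbf D_0$. Consequently, $h(x)=\mathbf E_x[h^*]$ for $h\in\mathbf{HD}$.

**Capacity.**

The effective conductance between $A$ and $B$ is denoted $\mathcal C(A\leftrightarrow B)$. The **capacity** $\operatorname{cap}(A)$ of a finite set of vertices is the infimum of $\mathcal E(f)$ over finitely supported $f$ that equal $1$ on $A$. For infinite $A$, take the supremum over finite subsets. Capacity is monotone and subadditive, and
$$\operatorname{cap}(A)\le\sum_{x\in A}\pi(x).\tag{2.1}$$

A **ray** is an infinite simple path. It is **heavy** if its vertex set has infinite capacity and **light** otherwise. Changing a finite part of a ray does not affect this distinction. Define
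$$\Omega:=\{\omega\subseteq E:\ \omega\text{ is a forest, and no tree of }\omega\text{ contains two disjoint heavy rays}\}.$$
The complement of $\Omega$ is analytic, so $\Omega$ is measurable for the completion of every finite Borel measure. We use completions without comment.

**Spanning trees and forests.**

For a finite set $S$ of edges, let $c(S):=\prod_{e\in S}c(e)$. For a finite network $H$, let $Z(H)$ be the sum of $c(T)$ over its spanning trees $T$. The **uniform spanning tree** of $H$ equals $T$ with probability $c(T)/Z(H)$. Writing $H/A$ for $H$ with the vertices of $A$ identified, we have Kirchhoff's formula
$$\mathcal C(a\leftrightarrow b)=Z(H)/Z(H/\{a,b\}).\tag{2.2}$$
Conditioning on the presence or absence of edges amounts to contracting or deleting them. By the theorem of Feder and Mihail (1992), the uniform spanning trees of $H/A$ and $H$ can be coupled so that the first is a subset of the second.

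We shall also use the transfer current theorem. Orient each edge and let $\nabla f(xy):=c(xy)^{1/2}(f(y)-f(x))$. The uniform spanning tree of $H$ is the determinantal measure whose kernel is the orthogonal projection onto the gradients of functions on $H$. The $\mathsf{WSF}$ and $\mathsf{FSF}$ correspond in the same way to the closed subspaces $\nabla\mathbf D_0$ and $\nabla\mathbf D$ of $\ell^2(E)$. The orthogonal complement of $\nabla\mathbf D$ is the closed span of the flows around finite cycles. Taking traces gives
$$\sum_{e\in E}\bigl(\mathsf{FSF}[e\text{ is present}]-\mathsf{WSF}[e\text{ is present}]\bigr)=d.\tag{2.3}$$

**Wilson's algorithm.**

Let $R\subseteq V$ be a set of roots, possibly empty. List the vertices and start an independent random walk at each. Taking the walks in turn, stop each one when it hits $R$ or an earlier branch, if it ever does. Its loop-erasure is the next **branch**.

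In a finite network $H$, with $R\ne\emptyset$, the branches form the uniform spanning tree of $H/R$ (Wilson, 1996). In $G$, with $R=\emptyset$, they form a sample $W$ of the $\mathsf{WSF}$, oriented so that one edge leaves each vertex. The law of the oriented forest does not depend on the order of the list.

The oriented ray from $x$ is the **future** of $x$, denoted $\gamma_x$. It has the law of loop-erased random walk from $x$. The **past** of $x$ is the subtree spanned by the vertices whose futures contain $x$. In expressions such as $W\cup S$, we regard $W$ as a set of unoriented edges.

The algorithm has the following continuity property. Suppose that $\mathbf 1_{R_k}\to\mathbf 1_R$ pointwise, and use the same walks for all these root sets. Then a.s., for every $j$:

> **(2.4)** If the $j$th branch for $R$ is finite, then it equals the $j$th branch for $R_k$ for all large $k$. Otherwise, the time at which the $j$th walk is stopped for $R_k$ tends to infinity. In both cases, the vertex sets and oriented edge sets of the $j$th branches converge pointwise.

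This follows by induction on $j$, because each walk visits each vertex only finitely often.

## §3. Inserting an Edge

In this section, we show that a tree with a light future may be attached to a neighboring tree without leaving the measure class of the $\mathsf{WSF}$. No assumption on $d$ is needed here or in §4.

The first lemma is the form of the conductance martingale that we require. See Theorem 7 of Morris (2003) and Lemma 3.3 of Lyons, Morris and Schramm (2008).

**Lemma 3.1.** *Let $a\ne b$ be vertices of a finite connected network $H$, and let $E'$ be a set of edges. Regard the uniform spanning tree $\mathfrak F$ of $H/\{a,b\}$ as a forest in $H$, and put*
$$f(z):=\mathbf P[z\text{ is joined to }a\text{ in }\mathfrak F\mid\mathfrak F\cap E'].$$
*Then $\mathbf E[\mathcal E(f;E')]\le\mathcal C(a\leftrightarrow b)$.*

*Proof.* Let $\omega$ be a possible value of $\mathfrak F\cap E'$. Form $H_\omega$ by contracting $\omega$ and deleting $E'\setminus\omega$. By Wilson's algorithm, $f$ is the probability that random walk on $H_\omega$ hits $a$ before $b$. Its energy in $H_\omega$, which is $\mathcal E(f;E')$, therefore equals $Z(H_\omega)/Z(H_\omega/\{a,b\})$ by (2.2). The probability of $\omega$ is $c(\omega)Z(H_\omega/\{a,b\})/Z(H/\{a,b\})$. Since $\sum_\omega c(\omega)Z(H_\omega)\le Z(H)$, another use of (2.2) gives the result. ∎

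For an edge $e$, define
$$p_e:=\mathbf P\bigl[e\in W\bigm|W\setminus\{e\}\bigr].$$
The conditioning here is on the unoriented edges only.

**Proposition 3.2.** *Let $e=xy$ be an edge and let $T$ be the tree of $W$ containing $x$. Almost surely on the event that $\gamma_x$ is light,*
$$\mathbf E\Bigl[\frac{1-p_e}{p_e}\,;\ y\notin T\Bigm|\gamma_x\Bigr]\le\frac{\operatorname{cap}(\gamma_x)}{c(e)}.\tag{3.1}$$
*In particular, $p_e>0$ a.s. on the event that $\gamma_x$ is light and $y\notin T$.*

*Proof.* Let $E_n\uparrow E$ be finite sets containing $e$. Put
$$f_n(z):=\mathbf P[z\in T\mid\gamma_x,\ W\cap E_n],\qquad M_n:=\mathcal E(f_n;E_n).$$
We claim that a.s. when $\gamma_x$ is light,
$$f_n\in\mathbf D_0\quad\text{and}\quad\mathbf E[M_n\mid\gamma_x]\le\operatorname{cap}(\gamma_x).\tag{3.2}$$

Condition on $\gamma_x=\gamma$. The rest of $W$ is then given by Wilson's algorithm with root set $\gamma$. Let $\gamma^k$ be the initial segment of $\gamma$ of length $k$. Choose finite sets $\Lambda_k\uparrow V$ with $\gamma^k\subseteq\Lambda_k$ and
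$$\mathcal C(\gamma^k\leftrightarrow V\setminus\Lambda_k)\le\operatorname{cap}(\gamma)+1/k.$$
Let $W^k$ consist of the edges of $\gamma^k$ together with the forest that has root set $\gamma^k\cup(V\setminus\Lambda_k)$. Let $T^k$ be its tree containing $x$.

Under the coupling of (2.4), $W^k\to W$ pointwise. Also $T^k\to T$, by induction over the branches. Indeed, a branch that belongs to $T$ is finite, so it is eventually reproduced exactly. The walk of any other branch either is stopped at a finite time on an earlier branch outside $T$, or never visits $\gamma$ or the earlier branches of $T$ at all.

It follows that for each possible value $\omega$ of $W\cap E_n$, the finitely supported functions
$$z\mapsto\mathbf P[z\in T^k\mid W^k\cap E_n=\omega]$$
converge pointwise to the corresponding value of $f_n$. Apply Lemma 3.1 with $\gamma^k$ identified to $a$ and $V\setminus\Lambda_k$ identified to $b$. Together with Fatou's lemma, it gives the inequality in (3.2). It also bounds the energies of these functions uniformly in $k$, since they take values in $[0,1]$ and $E_n$ is finite. Hence $f_n\in\mathbf D_0$, and (3.2) is proved.

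Next, let $q_n:=\mathbf P[e\in W\mid W\cap(E_n\setminus\{e\})]$. Suppose that $f\in\mathbf D_0$ takes equal values at the two endpoints of each edge of $W\cap(E_n\setminus\{e\})$. Then
$$(1-q_n)\,c(e)\bigl(f(x)-f(y)\bigr)^2\le q_n\,\mathcal E(f;E_n).\tag{3.3}$$
To prove this, we may assume that $f(x)\ne f(y)$. We may also assume that $f$ has finite support, because its approximants can be taken to agree with it at the endpoints of the edges in $E_n$. Take a large finite wired network, and contract or delete the edges of $E_n\setminus\{e\}$ according to their status. Let $C'$ be the conductance between $x$ and $y$ in the resulting network without $e$. By (2.2), the conditional probability of $e$ is $c(e)/(c(e)+C')$. By Dirichlet's principle, $C'(f(x)-f(y))^2\le\mathcal E(f;E_n)$. This is (3.3) for the finite network, and it passes to the limit.

We may take $f=f_n$ in (3.3). We have $f_n(x)=1$, while martingale convergence gives $f_n(y)\to\mathbf 1_{\{y\in T\}}$ and $q_n\to p_e$. By (3.2) and Fatou's lemma, $M:=\liminf_nM_n$ satisfies $\mathbf E[M\mid\gamma_x]\le\operatorname{cap}(\gamma_x)<\infty$. Therefore $(1-p_e)c(e)\le p_eM$ a.s. on $\{y\notin T\}$, which yields (3.1). ∎

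**Corollary 3.3.** *If $\mathsf{WSF}(A)=0$ and $S\subset E$ is finite, then $\mathbf P[W\cup S\in A\cap\Omega]=0$.*

*Proof.* First let $S=\{e\}$. Since
$$\mathbf E\bigl[p_e\,;\ W\cup\{e\}\in A\bigr]=\mathbf P[e\in W,\ W\in A]=0,$$
a.s. on $\{W\cup\{e\}\in A\}$ we have $e\notin W$ and $p_e=0$. On the other hand, if $e\notin W$ and $W\cup\{e\}\in\Omega$, then $e$ joins two different trees and at least one of its endpoints has a light future. In that case $p_e>0$ a.s. by Proposition 3.2. This settles the case of one edge.

In general, choose $e\in S$. The set $A':=\{\omega:\omega\cup\{e\}\in A\cap\Omega\}$ is $\mathsf{WSF}$-null by the case just proved. If $W\cup S\in A\cap\Omega$, then $W\cup(S\setminus\{e\})\in A'\cap\Omega$, so induction on $|S|$ finishes the proof. ∎

## §4. Paths in the Past

We now show that the $\mathsf{WSF}$ itself is concentrated on $\Omega$.

**Proposition 4.1.** *Almost surely, no vertex has a heavy ray in its past. Consequently, every heavy ray of $W$ eventually coincides with a future, and $\mathsf{WSF}(\Omega)=1$.*

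This will follow from an estimate for finite networks. The device of cutting a tree by random walk excursions comes from Hutchcroft (2018), and the recursion in Lemma 4.3 is modeled on the diameter bounds of Hutchcroft (2020).

Fix a finite connected network $H$ and a vertex $\rho$. Let $R$ be a set of vertices not containing $\rho$, and let $w\in R$. Regard the uniform spanning tree of $H/(R\cup\{\rho\})$ as a forest in $H$, and write $T=T(R,w)$ for the tree containing $w$.

Let $N_R$ be $\pi(\rho)$ times the law of random walk started at $\rho$ and stopped at the first positive time that it is in $R\cup\{\rho\}$. For a set $A$ of vertices other than $\rho$, define
$$\kappa_R(A):=N_R(\text{the walk visits }A),$$
and let $m(A)$ be the total conductance of the edges from $\rho$ to $A$.

Let $t$ be a tree containing $w$ with $\mathbf P[t\subseteq T]>0$. Given $t\subseteq T$, the remainder of the forest has root set $R\cup t\cup\{\rho\}$. A vertex $z$ then belongs to $T$ with the probability that random walk from $z$ first enters this root set in $t$. Summing over the edges at $\rho$, we obtain
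$$\mathbf E[m(T);\ t\subseteq T]=\kappa_R(t)\,\mathbf P[t\subseteq T].\tag{4.1}$$
In particular, $\mathbf E[m(T)]=\kappa_R(w)$.

Independently of $T$, let walks arrive as a Poisson process with intensity $N_R$ per unit time. Delete from $T$ the vertices visited by the walks that arrive by time $s$. Let $T_s$ be the component of $w$ in what is left, with $T_s:=\emptyset$ if $w$ has been deleted.

**Lemma 4.2.** *For every family $\mathcal A$ of trees containing $w$ and every $s>0$,*
$$\mathbf P[T\in\mathcal A]\le\mathbf P[T_s\in\mathcal A]+s\,\kappa_R(w).$$

*Proof.* We have $\mathbf P[t\subseteq T_s]=e^{-s\kappa_R(t)}\mathbf P[t\subseteq T]$. Therefore (4.1) shows that
$$\mathbf P[T\in\mathcal A]-\mathbf P[T_s\in\mathcal A]=\int_0^s\mathbf E[m(T);\ T_{s'}\in\mathcal A]\,ds'$$
when $\mathcal A$ is the family of all trees containing a given tree $t\ni w$. By Möbius inversion, the indicators of these families span all functions on the trees containing $w$. So the identity holds for every $\mathcal A$. Its right-hand side is at most $s\,\mathbf E[m(T)]$. ∎

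**Lemma 4.3.** *For every $r>0$, the probability that $T$ contains a path $\zeta$ starting at $w$ with $\kappa_R(\zeta)\ge r$ is at most $6\,\kappa_R(w)/r$.*

*Proof.* Let $u(r)$ be the least number such that this probability is at most $u(r)\kappa_R(w)$ for all pairs $(R,w)$ in $H$. By (4.1), the probability is $0$ when $\kappa_R(w)=0$. As there are finitely many pairs, $u$ is a bounded function. We shall show that for all $r,s>0$,
$$u(2r)\le s+e^{-sr}u(r).\tag{4.2}$$

Let $\mathcal L$ be the set of simple paths $\eta$ from $w$ such that $\kappa_R(\eta)\ge r$, while every proper initial segment has $\kappa_R<r$. Write $z_\eta$ for the last vertex of $\eta$.

Suppose that $T_s$ contains a path $\zeta$ from $w$ with $\kappa_R(\zeta)\ge2r$. Then $\zeta$ consists of some $\eta\in\mathcal L$ followed by a path $\zeta'$ starting at $z_\eta$. A walk that visits $\zeta$ but not $\eta\setminus\{z_\eta\}$ still visits $\zeta'$ if it is stopped on hitting $\eta$. Hence
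$$\kappa_{R\cup\eta}(\zeta')\ge\kappa_R(\zeta)-\kappa_R(\eta\setminus\{z_\eta\})\ge r.$$
When $\eta\subseteq T$, let $T^\eta$ be the component of $z_\eta$ after the edges of $\eta$ are removed from $T$. It contains $\zeta'$. Given $\eta\subseteq T$, it has the law of $T(R\cup\eta,z_\eta)$, and independently $\eta$ escapes deletion with probability at most $e^{-sr}$. Thus, the probability that such a $\zeta$ exists is at most
$$e^{-sr}u(r)\sum_{\eta\in\mathcal L}\mathbf P[\eta\subseteq T]\,\kappa_{R\cup\eta}(z_\eta)
=e^{-sr}u(r)\,\mathbf E\sum_{\eta\in\mathcal L,\ \eta\subseteq T}m(T^\eta).$$
No member of $\mathcal L$ extends another, so the trees $T^\eta$ in the last sum are disjoint. The expectation is therefore at most $\mathbf E[m(T)]=\kappa_R(w)$. Now Lemma 4.2 gives (4.2).

Taking $s=2/r$, we get $2r\,u(2r)\le4+2e^{-2}\,r\,u(r)$. So the bound $r\,u(r)\le6$ passes from $r$ to $2r$. It holds for all small $r$ since $u$ is bounded, whence it holds for all $r$. ∎

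*Proof of Proposition 4.1.* Fix $v$. Let $H$ be obtained by identifying the complement of a large finite set to a vertex $\rho$, and orient its uniform spanning tree towards $\rho$. By Lemma 3.2 of Lyons, Morris and Schramm (2008), this tree with the edges of its path from $v$ to $\rho$ removed is stochastically dominated by the uniform spanning tree of $H/\{v,\rho\}$. Hence the past of $v$ is dominated by $T(\{v\},v)$.

For a path $\zeta$ starting at $v$, we have $\kappa_{\{v\}}(\zeta)=\mathcal C(\zeta\leftrightarrow\rho)\ge\operatorname{cap}(\zeta)$. Also $\kappa_{\{v\}}(v)\le\pi(v)$. By Lemma 4.3, the past of $v$ contains a finite path from $v$ of capacity at least $r$ with probability at most $6\pi(v)/r$. This event is a union of cylinder events for the oriented forest, so the bound holds for $W$ as well. Letting $r\to\infty$ proves the first assertion.

Since one edge leaves each vertex, a ray in $W$ either is a future or is eventually oriented backwards. In the second case, a tail of it lies in the past of some vertex. Any two futures in one tree eventually coincide, so the other assertions follow. ∎

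## §5. Finitely Many Harmonic Dirichlet Functions

From now on, we assume that $1\le d<\infty$. Our aim in this section is to describe the null sets of the $\mathsf{FSF}$ in terms of $W$.

We begin with a probabilistic form of the classical fact that the harmonic boundary has $d+1$ points; compare Soardi (1994).

**Lemma 5.1.** *There is a basis $h_0,\dots,h_d$ of $\mathbf{HD}$ with $0<h_i<1$ and $\sum_ih_i=1$ such that a.s. $h_i(X_t)\to1$ for exactly one $i$.*

*Proof.* Start the walk from a distribution of full support. The space $L:=\{f^*:f\in\mathbf D\}$ is isomorphic to $\mathbf{HD}$. It is closed under minima and under composition with Lipschitz functions. If the law of a member of $L$ had $d+2$ points in its support, then bump functions would give $d+2$ linearly independent members of $L$. So each member takes finitely many values.

It follows that the indicators of the joint level sets of a basis belong to $L$ and span it. Exactly $d+1$ of these sets have positive probability. Let $h_i$ be the harmonic functions whose limits are their indicators. These are nonnegative and nonzero, hence positive. ∎

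Say that a walk or a ray has **type** $i$ if $h_i\to1$ along it. A walk from $x$ has type $i$ with probability $h_i(x)$, and its loop-erasure has the same type. Two walks or rays of different types have only finitely many vertices in common.

Let $\sigma(x)$ be the type of $\gamma_x$. Then $\sigma$ is constant on each tree of $W$. A set $S$ of $d$ edges is **linking** if the pairs $\sigma(x)\sigma(y)$, for $xy\in S$, form a spanning tree on $\{0,\dots,d\}$. When $d=1$, this just means that the endpoints of the single edge have different types.

**Proposition 5.2.** *A linking set exists a.s. Moreover, $\mathsf{FSF}(A)=0$ iff*
$$\mathbf P[S\text{ is linking},\ W\cup S\in A]=0$$
*for every set $S$ of $d$ edges.*

The coupling at the end of the proof refines that of Proposition 10.3 in Lyons (2003) by keeping track of types.

*Proof.* For $n\ge4$, let $U_i^n:=\{h_i>1-1/n\}$ and $U^n:=\bigcup_iU_i^n$. The sets $U_i^n$ are disjoint, $U^n\downarrow\emptyset$, and random walk hits each $U^n$ a.s. Choose finite connected induced subgraphs $\Lambda_n\uparrow G$ that meet every $U_i^n$. Take them so large that a walk started within distance $n$ of a fixed vertex has probability at least $1-1/n$ of hitting $U^n$ before it reaches a vertex with a neighbor outside $\Lambda_n$.

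Form $G_n$ from $\Lambda_n$ by identifying each $U_i^n\cap\Lambda_n$ to a vertex $a_i$. Let $F_n$ be the uniform spanning tree of $G_n$, and $W_n$ that of $G_n^*:=G_n/\{a_0,\dots,a_d\}$. Let $\sigma_n(x)$ be the index $i$ such that $W_n$ joins $x$ to $a_i$.

We first check that
$$(W_n,\sigma_n)\to(W,\sigma)\quad\text{in law}.\tag{5.1}$$
By the choice of $\Lambda_n$, any fixed number of branches of $W_n$ can be generated, with probability tending to $1$, by Wilson's algorithm in $G$ with root set $U^n$. Use the coupling of (2.4), so that the edges converge. For the labels, argue by induction over the branches. A branch that is finite in the limit eventually inherits its label from a fixed earlier branch. Consider instead a branch that is infinite in the limit, with a walk of type $i$. Its endpoint for the root set $U^n$ leaves every finite set. So for large $n$ that endpoint lies either in $U_i^n$ or on an earlier branch that is infinite in the limit and has a walk of type $i$. Either way its label is $i$.

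Next,
$$F_n\to\mathsf{FSF}\quad\text{in law}.\tag{5.2}$$
Let $\mathcal H_n\subset\ell^2(E)$ be the space of gradients of functions on $G_n$, extended by $0$. For large $n$, a given finite cycle is orthogonal to $\mathcal H_n$, and the gradient of a given finitely supported function belongs to $\mathcal H_n$. Truncating $h_i$ to $[1/n,1-1/n]$ produces a function on $G_n$, whose gradient tends to $\nabla h_i$ by dominated convergence. Hence the projections onto $\mathcal H_n$ converge strongly to the projection onto $\nabla\mathbf D$, which gives (5.2).

We now prove the "only if" direction. Identify $a_1,\dots,a_d$ with $a_0$ one at a time, applying (2.2) at each step and using the truncated $h_i$ as test functions. This gives
$$Z(G_n)/Z(G_n^*)\le\prod_{i=1}^d4\,\mathcal E(h_i)=:K.$$
If $S$ is linking for $\sigma_n$, then $S$ is disjoint from $W_n$ and $W_n\cup S$ is a spanning tree of $G_n$. Comparing weights, we find that
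$$\mathbf P[F_n\in A]\ge K^{-1}c(S)\,\mathbf P[S\text{ is linking for }\sigma_n,\ W_n\cup S\in A].$$
By (5.1) and (5.2), this passes to the limit for cylinder events $A$. Hence
$$\mathsf{FSF}(A)\ge K^{-1}c(S)\,\mathbf P[S\text{ is linking},\ W\cup S\in A]$$
for all $A$.

For the rest, couple so that $W_n\subseteq F_n$. Contracting the trees of $W_n$ shows that $F_n\setminus W_n$ has $d$ edges and is linking for $\sigma_n$. Let $(W,\sigma,F)$ be a subsequential limit in law. Then $W\subseteq F$ and $|F\setminus W|\le d$, and $F\setminus W$ is linking whenever it has $d$ edges. By (2.3), $\mathbf E|F\setminus W|=d$. So a.s. $F=W\cup S$ for some linking set $S$. Since there are only countably many finite sets of edges, this completes the proof. ∎

## §6. Capacity Criterion for Absolute Continuity

Call a type $i$ **heavy** if loop-erased random walk from some vertex has positive probability of being a heavy ray of type $i$. Here is our general result.

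**Theorem 6.1.** *Let $G$ be a connected locally finite network with $1\le d<\infty$.*

*(i) The restriction of the $\mathsf{FSF}$ to $\Omega$ is absolutely continuous with respect to the $\mathsf{WSF}$. Its restriction to the complement of $\Omega$ is singular to the $\mathsf{WSF}$.*

*(ii) We have $\mathsf{FSF}\ll\mathsf{WSF}$ iff at most one type is heavy.*

*(iii) The two measures are mutually singular iff a.s. no linking set $S$ satisfies $W\cup S\in\Omega$. When $d=1$, this happens iff loop-erased random walk from every vertex is a.s. heavy.*

We need one more lemma, which brings two prescribed kinds of future next to each other.

**Lemma 6.2.** *Let $i\ne j$. Let $\mathcal P$ and $\mathcal Q$ be measurable sets of rays of types $i$ and $j$, respectively, each invariant under changes of a finite initial segment. Suppose that each has positive probability for loop-erased random walk from some vertex. Then there is an edge $xy$ with $\mathbf P[\gamma_x\in\mathcal P,\ \gamma_y\in\mathcal Q]>0$.*

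*Proof.* Fix $\gamma\in\mathcal P$, and consider a walk whose loop-erasure lies in $\mathcal Q$. It visits $\gamma$ finitely often. If $t$ is the time of its last visit to a vertex of its loop-erasure, then the loop-erasure of $X_t,X_{t+1},\dots$ is a tail of the whole loop-erasure. There are arbitrarily large such $t$. By countability and the Markov property, there is a vertex $z$ from which, with positive probability, the walk avoids $\gamma$ and has its loop-erasure in $\mathcal Q$.

Wilson's algorithm and countability now show that with positive probability $W$ has two disjoint futures, one in $\mathcal P$ and one in $\mathcal Q$. Join them by a shortest path in $G$. By countability again, there is a fixed simple path $v_0,\dots,v_k$ such that with positive probability $\gamma_{v_0}\in\mathcal P$, $\gamma_{v_k}\in\mathcal Q$, and both futures avoid $v_1,\dots,v_{k-1}$.

Run Wilson's algorithm from $v_0,v_k,v_1,\dots,v_{k-1}$ in that order. With positive conditional probability, the walk from each $v_l$ with $0<l<k$ steps at once to $v_{l-1}$. So we may take $x=v_{k-1}$ and $y=v_k$. ∎

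*Proof of Theorem 6.1.* If $\mathsf{WSF}(A)=0$, then $\mathsf{FSF}(A\cap\Omega)=0$ by Corollary 3.3 and Proposition 5.2. Since $\mathsf{WSF}(\Omega)=1$ by Proposition 4.1, this proves (i). It remains to decide when $\mathsf{FSF}(\Omega)$ equals $1$ or $0$.

Let $S$ be linking. Then $W\cup S$ is a forest, and each of its trees contains at most one tree of $W$ of each type. Every ray of $W\cup S$ eventually stays in one tree of $W$. By Proposition 4.1, if $W\cup S\notin\Omega$, then $W$ has heavy futures of two different types. Thus, if at most one type is heavy, Proposition 5.2 gives $\mathsf{FSF}(\Omega)=1$.

Conversely, suppose that two types are heavy. By Lemma 6.2, there is an edge $e$ whose endpoints have, with positive probability, heavy futures of different types. All types occur in $W$ a.s., because a linking set exists. Since $G$ is connected, $e$ can then be completed to a linking set $S$, and $W\cup S\notin\Omega$. Proposition 5.2 gives $\mathsf{FSF}(\Omega)<1$. This proves (ii).

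The first assertion of (iii) is immediate from (i) and Proposition 5.2. If all futures are a.s. heavy, then no linking $S$ has $W\cup S\in\Omega$. Suppose instead that $d=1$ and that some future is light with positive probability. By Lemma 6.2, there is an edge $e=xy$ such that with positive probability $\gamma_x$ is light and $\sigma(x)\ne\sigma(y)$. On that event $\{e\}$ is linking, and $W\cup\{e\}\in\Omega$ by Proposition 4.1. ∎

For example, if $d<\infty$ and $\sum_t\pi(X_t)<\infty$ a.s. from every starting vertex, then no type is heavy by (2.1), so $\mathsf{FSF}\ll\mathsf{WSF}$. This applies to both networks in Theorem 1.1 of Cao, Li and Yu (2026), and makes no use of their symmetry.

The second assertion of (iii) does not extend to $d=2$. Glue two copies of $\mathbb Z^3$ and the weak rail of §7 at a single vertex. Loop-erased walk can be light. However, the free forest is the union of independent forests in the three parts, so the tree of the common vertex has a heavy ray in each copy of $\mathbb Z^3$.

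Nor can the assumption $d<\infty$ be dropped from (i). Take the rooted $4$-ary tree with conductance $2^{-n}$ on the edges of generation $n$. Every ray is light, so $\mathsf{FSF}(\Omega)=1$. Yet the free forest is the whole tree, while the wired forest is a.s. disconnected.

## §7. The Reverse Direction

We first give a sufficient condition for $\mathsf{WSF}\ll\mathsf{FSF}$. It uses the quantitative form of Proposition 3.2.

**Proposition 7.1.** *Let $d=1$. Suppose that for every $\eta>0$ there are $K<\infty$ and infinitely many edges $e=xy$ such that*
$$\mathbf P\bigl[\sigma(x)\ne\sigma(y),\ \operatorname{cap}(\gamma_x)\le K\,c(e)\bigr]\ge1-\eta.\tag{7.1}$$
*Then $\mathsf{WSF}\ll\mathsf{FSF}$.*

*Proof.* Suppose that $\mathsf{FSF}(A)=0$ and $\mathsf{WSF}(A)=\alpha>0$. Take $\eta:=\alpha/4$ and the corresponding $K$, and put $\delta:=\eta/(K+\eta)$. For an edge $e=xy$ satisfying (7.1), let
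$$B_e:=\{\sigma(x)\ne\sigma(y),\ p_e\ge\delta\}.$$
By (3.1) and Markov's inequality, $\mathbf P(B_e)\ge1-2\eta$. By Proposition 5.2, $W\cup\{e\}\notin A$ a.s. on $B_e$.

Given $\epsilon>0$, choose a cylinder event $A'$ with $\mathsf{WSF}(A\,\triangle\,A')<\epsilon$. Then choose $e$ satisfying (7.1) on which $A'$ does not depend. We obtain
$$\epsilon>\mathbf P[W\in A'\setminus A,\ e\in W]
=\mathbf E\bigl[p_e\,;\ W\in A',\ W\cup\{e\}\notin A\bigr]
\ge\delta\,\mathbf P[W\in A',\ B_e]\ge\delta\,(\alpha/2-\epsilon).$$
This is false for small $\epsilon$. ∎

The plan is now to make both types heavy, while placing all the edges between the two sides where loop-erased walk is likely to be light.

**Theorem 7.2.** *There is a one-ended simple graph of maximum degree at most $10$, with unit conductances and $d=1$, on which $\mathsf{WSF}\ll\mathsf{FSF}$ but $\mathsf{FSF}\not\ll\mathsf{WSF}$.*

*Proof.* We construct a network with integer resistances and subdivide it at the end. The letter $C$ denotes absolute constants.

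*The network.* Let $L_n$ be level $n$ of the rooted $4$-ary tree. For each $n\ge1$, add the edges of a simple $3$-regular graph on $L_n$, these graphs having a uniformly positive spectral gap (see Hoory, Linial and Wigderson, 2006). The **strong rail** is the resulting graph with unit conductances. The **weak rail** is the same graph with conductance $2^{-n}$ on the edges within $L_n$ and on those from $L_{n-1}$ to $L_n$.

A **half** consists of one rail of each kind, with the two copies of every vertex of $L_n$ joined by a **tie** of conductance $4^{-n}$. Take two halves, labeled $+$ and $-$.

Let $\langle\theta_k\rangle_{k\ge1}$ be a sequence in $\{1,\frac12,\frac13,\dots\}$ that takes each of these values infinitely often. For each $k$, choose a vertex of $L_{k^2}$, and let $x_k$ and $y_k$ be its copies in the weak rails of the halves $+$ and $-$. Join them by a **rung** $e_k$ of conductance $\theta_k2^{-k^2}$.

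This network has one end and degrees at most $10$. It is transient because it contains a $4$-ary tree with unit conductances. At level $n$ of a weak rail, $\pi\le8\cdot2^{-n}$.

*Random walk estimates.* Let $\langle Y_t\rangle$ be random walk on a single rail, without ties or rungs, started at level $n$. Its level $|Y_t|$ is a birth-and-death chain. Away from $0$, the weights for moving down, staying and moving up are $1,3,2$ on the weak rail and $1,3,4$ on the strong rail. Hence
$$\mathbf E\,\#\{t:|Y_t|=m\}\le C\,2^{-(n-m)^+}.\tag{7.2}$$

Couple $Y$ with the network walk $X$ so that they agree until $X$ first uses a tie or a rung. At level $m$, the chance of taking a tie is at most $C2^{-m}$. By (7.2), the walks separate at a tie with probability at most $C(n+1)2^{-n}$. In particular, from a high enough level of a strong rail, $X$ stays in that rail forever with positive probability.

Now start at $x_k$ or $y_k$, so that $n=k^2$. By (7.2), the walks separate at $e_k$ with probability at most $C\theta_k$, and at an earlier rung with probability at most $C2^{-k}$. For $j>k$, reversibility and (7.2) show that $Y$ visits the endpoint of $e_j$ at most $C2^{k^2-j^2}$ times in expectation. Therefore
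$$\mathbf P[X\text{ ever leaves its rail}]\le C(\theta_k+2^{-k}).\tag{7.3}$$
By (2.1) and (7.2), the range of $Y$ also satisfies
$$\mathbf E\bigl[\operatorname{cap}(\{Y_t:t\ge0\})^{1/2}\bigr]\le C\,\mathbf E\sum_t2^{-|Y_t|/2}\le C\,2^{-k^2/2}.\tag{7.4}$$

*Dirichlet functions.* Let $\chi$ be the indicator of the half $+$. It has finite energy because $\sum_kc(e_k)<\infty$. By the estimates above, $\chi^*$ takes both values $0$ and $1$ with positive probability. So $1$ and $\chi$ are linearly independent modulo $\mathbf D_0$. We show that they span $\mathbf D$ modulo $\mathbf D_0$.

Let $f\in\mathbf D$, and let $\epsilon_n$ be its energy on the edges that touch level $n$, so that $\sum_n\epsilon_n<\infty$. Fix a half. Let $b_n$ and $b_n'$ be the averages of $f$ on level $n$ of its weak and strong rails. Jensen's inequality, applied to the tree edges and to the ties, gives
$$2^n(b_n-b_{n-1})^2\le\epsilon_n,\qquad4^n(b'_n-b'_{n-1})^2\le\epsilon_n,\qquad(b_n-b_n')^2\le\epsilon_n.$$
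Thus $b_n$ and $b'_n$ have a common limit $b$, with $2^n(b_n-b)^2\to0$ and $4^n(b_n'-b)^2\to0$. Using the spectral gap within each level, we obtain
$$\sum_x\pi(x)\bigl(f(x)-b\bigr)^2\le C\bigl(\epsilon_n+2^n(b_n-b)^2+4^n(b_n'-b)^2\bigr)\to0,\tag{7.5}$$
where the sum is over level $n$ of this half.

Subtract from $f$ the appropriate constant $b$ on each half, and call the result $g$. Then $g\in\mathbf D$. Let $g_n$ equal $g$ up to level $n$ and $0$ above it. The energy of $g-g_n$ is at most the energy of $g$ above level $n$ plus the sums (7.5) for level $n+1$. It tends to $0$, so $g\in\mathbf D_0$. We conclude that $d=1$ and that the type of a walk is the half in which it eventually stays.

*The free forest is not absolutely continuous.* The $4$-ary tree is nonamenable, so a finitely supported $f$ satisfies $\sum_xf(x)^2\le C\,\mathcal E(f)$, where $x$ ranges over a strong rail. Every infinite subset of a strong rail therefore has infinite capacity. Random walk can stay forever in either strong rail, so both types are heavy. By Theorem 6.1(ii), $\mathsf{FSF}\not\ll\mathsf{WSF}$.

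*The wired forest is absolutely continuous.* Each of $\gamma_{x_k}$ and $\gamma_{y_k}$ has the law of a loop-erased walk. By (7.3), (7.4) and Markov's inequality, the event in (7.1) for $e=e_k$ fails with probability at most
$$C\bigl(\theta_k+2^{-k}+(K\theta_k)^{-1/2}\bigr).$$
Given $\eta$, fix a small value $\theta$ of the sequence and then a large $K$. The bound is less than $\eta$ for all large $k$ with $\theta_k=\theta$. Proposition 7.1 gives $\mathsf{WSF}\ll\mathsf{FSF}$.

*Subdivision.* Replace each edge of resistance $r$ by a path of $r$ unit edges. This preserves the degree bound and the number of ends. It also preserves $d$, by linear interpolation of harmonic functions.

In a finite network, the uniform spanning tree of the subdivision is obtained from the original one as follows. Keep the whole path of each present edge, and omit one uniformly chosen edge from the path of each absent edge, independently. Passing to the limit along free and wired exhaustions, we see that this one randomization produces the $\mathsf{FSF}$ and the $\mathsf{WSF}$ of the subdivision from those of the original network. The original forest can be read off from the subdivided one. Hence both conclusions about absolute continuity carry over. ∎

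We end with some problems that our results leave open.

**Question 7.3.** When $d<\infty$, is there a necessary and sufficient condition for $\mathsf{WSF}\ll\mathsf{FSF}$ in terms of random walk?

The capacity of futures cannot be the whole answer. All futures are light in both networks of Theorem 1.1 in Cao, Li and Yu (2026), and the relation holds in only one of them.

**Question 7.4.** What is the absolutely continuous part of the $\mathsf{FSF}$ when $d=\infty$?

By Proposition 4.1 it is still carried by $\Omega$, but the tree at the end of §6 shows that a further condition is needed.

**Question 7.5.** Suppose that $d<\infty$ and that the conductances are changed by uniformly bounded factors. Is mutual singularity of the two forests preserved?

## References

Ancona, A., Lyons, R., and Peres, Y. (1999). Crossing estimates and convergence of Dirichlet functions along random walk and diffusion paths. *Ann. Probab.* **27**, 970–989.

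Benjamini, I., Lyons, R., Peres, Y., and Schramm, O. (2001). Uniform spanning forests. *Ann. Probab.* **29**, 1–65.

Cao, S., Li, X., and Yu, Y. (2026). Mutual absolute continuity of free and wired uniform spanning forests. arXiv:2612.10592.

Feder, T. and Mihail, M. (1992). Balanced matroids. In *Proc. 24th ACM Symposium on Theory of Computing*, 26–38.

Heicklen, D. and Lyons, R. (2003). Change intolerance in spanning forests. *J. Theoret. Probab.* **16**, 47–58.

Hoory, S., Linial, N., and Wigderson, A. (2006). Expander graphs and their applications. *Bull. Amer. Math. Soc.* **43**, 439–561.

Hutchcroft, T. (2018). Interlacements and the wired uniform spanning forest. *Ann. Probab.* **46**, 1170–1200.

Hutchcroft, T. (2020). Universality of high-dimensional spanning forests and sandpiles. *Probab. Theory Related Fields* **176**, 533–597.

Lyons, R. (2003). Determinantal probability measures. *Publ. Math. Inst. Hautes Études Sci.* **98**, 167–212.

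Lyons, R., Morris, B. J., and Schramm, O. (2008). Ends in uniform spanning forests. *Electron. J. Probab.* **13**, 1702–1725.

Lyons, R. and Peres, Y. (2016). *Probability on Trees and Networks*. Cambridge University Press.

Morris, B. (2003). The components of the wired spanning forest are recurrent. *Probab. Theory Related Fields* **125**, 259–265.

Pemantle, R. (1991). Choosing a spanning tree for the integer lattice uniformly. *Ann. Probab.* **19**, 1559–1574.

Soardi, P. M. (1994). *Potential Theory on Infinite Networks*. Lecture Notes in Mathematics **1590**, Springer.

Wilson, D. B. (1996). Generating random spanning trees more quickly than the cover time. In *Proc. 28th ACM Symposium on Theory of Computing*, 296–303.
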